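\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Vol}{Vol}

\title{An exact test spinor for a Yamabe type problem\\ on compact spin manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a compact spin manifold of dimension $n\geq2$, consider the smallest positive
Dirac eigenvalue of the unit volume metrics in a conformal class. Ammann, Humbert and Morel
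showed that its infimum is at most that of the round sphere, and strictly
smaller if the class is conformally flat, the Dirac operator is invertible and
the mass endomorphism has a positive eigenvalue. We give a short proof of this
theorem and of its counterpart for negative eigenvalues. The strict inequality
comes from a single test spinor whose quotient is computed exactly. The result
is an explicit bound by the volume of a spherical cap, which is sharp on
$\R P^{4k+3}$.
\end{abstract}

\section*{Version fran\c{c}aise abr\'eg\'ee}

Nous red\'emontrons un th\'eor\`eme d'Ammann, Humbert et Morel sur les
invariants $\lmin^\pm(M,[g],\sigma)$. Lorsque la m\'etrique est euclidienne sur une
boule de rayon $\rho$ et que l'endomorphisme de masse en son centre admet une
valeur propre $\nu\neq0$, le spineur mod\`ele de param\`etre $\ep=\nu\rho^n$,
corrig\'e par un spineur harmonique, se raccorde exactement \`a la fonction de
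Green. Son quotient vaut $\frac n2V^{1/n}$, o\`u $V$ est le volume d'une calotte
sph\'erique, d'o\`u l'in\'egalit\'e stricte. Un seul terme de reste suffit pour obtenir
l'in\'egalit\'e large en toute dimension $n\geq 2$.

\section{Introduction}

Throughout, $(M,g,\sigma)$ is a compact Riemannian spin manifold without
boundary, of dimension $n\geq2$, and $D$ is its Dirac operator. For
$\tilde g\in[g]$, the positive and the negative Dirac eigenvalue closest to $0$
are denoted by $\lambda_1^+(\tilde g)$ and $\lambda_1^-(\tilde g)$. We study the
conformal invariants
\[
 \lmin^\pm(M,[g],\sigma)=\inf_{\tilde g\in[g]}
 |\lambda_1^\pm(\tilde g)|\,\Vol(M,\tilde g)^{1/n},
\]
which are positive by results of Lott \cite{Lott} and Ammann \cite{Am03}.

Write $\omega_n$ for the volume of the unit sphere $\Sph^n$. For any metric in the
round conformal class of $\Sph^n$, every Dirac eigenvalue $\lambda$ satisfies
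$|\lambda|\Vol^{1/n}\geq\frac n2\omega_n^{1/n}$, and the round metric attains
this value with both signs. This classical fact follows from the inequalities of
Hijazi \cite{Hi86,Hi91} for $n\geq3$ and of B\"ar \cite{Baer} for $n=2$. Thus
$\lmin^\pm(\Sph^n)=\frac n2\omega_n^{1/n}$. We use it only to identify the
constant in the inequalities
\begin{equation}\label{weak}
 \lmin^\pm(M,[g],\sigma)\leq\lmin^\pm(\Sph^n)=\frac n2\,\omega_n^{1/n}.
\end{equation}

There are two reasons to ask when \eqref{weak} is strict. For $n\geq3$, Hijazi's
inequality then puts the Yamabe constant of $[g]$ strictly below that of the
sphere, which is the key step in the solution of the Yamabe problem
\cite{LP,Schoen}. Moreover, by work of Ammann \cite{Am09}, the infimum is then
attained by a generalized metric, and the critical equation
$D\psi=\pm\lmin^\pm|\psi|^{2/(n-1)}\psi$ has a nonzero solution. Sire and Xu
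\cite{SX} treat metrics that are not locally conformally flat, in dimension
$n\geq6$. The general question is still reported as open in \cite{WZ}.

The purpose of this note is a simpler proof of the main theorem of \cite{AHM04}.

\begin{theorem}[Ammann, Humbert, Morel]\label{main}
Both inequalities \eqref{weak} hold on every compact spin manifold of dimension
$n\geq2$. Suppose in addition that $(M,g)$ is conformally flat and that $D$ is
invertible. If the mass endomorphism (Definition~\ref{mass}) at some point has a
positive (resp.\ negative) eigenvalue, then the inequality for $\lmin^+$
(resp.\ $\lmin^-$) is strict.
\end{theorem}

We obtain the strict inequality in the following quantitative form. Let
$V(\theta)=\omega_{n-1}\int_0^\theta\sin^{n-1}t\,dt$ be the volume of a cap of
radius $\theta$ in $\Sph^n$.

\begin{theorem}\label{cap}
Suppose that $D$ is invertible and that an isometric chart centered at $p\in M$
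has an image containing the closed ball $\{|x|\leq\rho\}\subset\R^n$, $\rho>0$. Let
$\nu\neq0$ be a real eigenvalue of the mass endomorphism at $p$, and let $\pm$ be its
sign. Then
\[
 \lmin^\pm(M,[g],\sigma)\leq\frac n2\,V(\theta)^{1/n}<\frac n2\,\omega_n^{1/n},
 \qquad\text{where}\quad\theta=2\arctan\frac1{|\nu|\rho^{n-1}}<\pi .
\]
\end{theorem}

Inequality \eqref{weak} was first proved in \cite{Am03}, for $n\geq3$ or
$\ker D=\{0\}$. Gro\ss e \cite{Gr} gave another proof for $n\geq3$. The general
case was announced in \cite{AHM04} and proved in \cite{AGHM}. That proof
normalizes the metric conformally, expands $D$ in the Bourguignon--Gauduchon
trivialization, and treats $n=2$ separately. We keep its test spinor, but we
gather all errors into one remainder, as is customary for critical Dirac
equations (see \cite{Isobe}). A crude bound on this remainder suffices in all
dimensions.

The strict inequality is proved in detail in \cite{AHM06}, following Schoen's
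idea \cite{Schoen} of joining a concentrated model solution to the Green
function. The test spinor there, which is used again in \cite{Raulot}, is defined in three
zones, with a cut-off at the scale $\ep^{1/(n+1)}$. Its quotient is expanded
to order $\ep^{n-1}$ as $\ep\to0$. Our argument has the same two ingredients. The
new point is to fix the ball and take $\ep=\nu\rho^n$. The two pieces then match
exactly, and their interaction vanishes by the mean value property. The transition
zone, the limit and all error estimates disappear.

Two related devices are well known in
scalar problems: Lee and Parker \cite{LP} glue without a cut-off, and Rey
\cite{Rey} corrects the model solution by a harmonic function. We have not found
the exact matching, or the bound of Theorem~\ref{cap}, in the literature.

\begin{remark}
Theorem~\ref{cap} needs flatness only near $p$. As Hermann \cite{He} notes, the
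same is true of the proof in \cite{AHM06}.
\end{remark}

\section{The proof of Theorem \ref{main}}

We write $\ip{\cdot}{\cdot}$ for the real part of the Hermitian product on
spinors. Clifford multiplication by a vector $X$ is skew-symmetric, and
$X\cdot X\cdot\psi=-|X|^2\psi$. Set $q=\frac{2n}{n+1}<2$ and
\[
 J(\psi)=\frac{\|D\psi\|_q^2}{\left|\int_M\ip{D\psi}{\psi}\,v_g\right|}.
\]
We begin with the easy half of the variational characterization of $\lmin^\pm$
due to Ammann \cite{Am03}, which builds on \cite{Lott}. No assumption on
$\ker D$ is needed.

\begin{proposition}\label{var}
If $\psi$ is a Lipschitz spinor field with $\pm\int_M\ip{D\psi}{\psi}\,v_g>0$,
then $\lmin^\pm(M,[g],\sigma)\leq J(\psi)$.
\end{proposition}

\begin{proof}
The numerator and the denominator of $J$ are continuous on $H^1$, so we may assume that
$\psi$ is smooth. Let $\tilde g=u^2g$ with $u>0$. By conformal covariance
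\cite{Hit,Hi86}, the two spinor bundles can be identified isometrically in such a way that
$\tilde\psi=u^{-(n-1)/2}\psi$ satisfies $\tilde D\tilde\psi=u^{-(n+1)/2}D\psi$.

Put $\lambda=\lambda_1^\pm(\tilde g)$. No eigenvalue $\mu$ of $\tilde D$ lies
strictly between $0$ and $\lambda$, so all of them satisfy $\lambda\mu\leq\mu^2$.
Expanding $\tilde\psi$ in eigenspinors gives
\[
 \lambda\int_M\ip{D\psi}{\psi}\,v_g
 =\lambda\int_M\ip{\tilde D\tilde\psi}{\tilde\psi}\,v_{\tilde g}
 \leq\int_M|\tilde D\tilde\psi|^2\,v_{\tilde g}
 =\int_Mu^{-1}|D\psi|^2\,v_g .
\]
Choose $u=(|D\psi|^2+\delta)^{1/(n+1)}$ with $\delta>0$. The last integral is
then at most $\int_Mu^n\,v_g=\Vol(M,\tilde g)$. After multiplication by
$\Vol(M,\tilde g)^{1/n}$ we obtain
\[
 \lmin^\pm(M,[g],\sigma)\left|\int_M\ip{D\psi}{\psi}\,v_g\right|
 \leq\left(\int_M(|D\psi|^2+\delta)^{\frac n{n+1}}\,v_g\right)^{\frac{n+1}n}.
\]
The right side tends to $\|D\psi\|_q^2$ as $\delta\to0$.
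\end{proof}

Both parts of the theorem use the conformal image in $\R^n$ of a Killing spinor
on $\Sph^n$, as in \cite{AGHM,AHM06}. Let $\gamma_i$ denote Clifford multiplication by
the $i$-th basis vector, and let $D_0=\sum_i\gamma_i\partial_i$ be the Euclidean
Dirac operator. Take a real number $\ep\neq0$, \emph{whose sign is denoted by}
$\pm$, and a constant spinor $\psi_0$ with $|\psi_0|^2=1/(2|\ep|)$. Set
\[
 s=\ep^2+|x|^2,\qquad f=\frac{2|\ep|}{s},\qquad
 \varphi=f^{n/2}\,(\ep-x)\cdot\psi_0 .
\]
Since $(\ep+x)\cdot(\ep-x)=s$, we have $f^{n/2}\psi_0=s^{-1}(\ep+x)\cdot\varphi$.
Therefore
\[
 \partial_i\varphi=-\frac1s\big(\gamma_i\,(\ep+x)\cdot\varphi+nx_i\varphi\big).
\]
Multiplication by $\ep+x$ or by $\ep-x$ multiplies norms by $\sqrt s$. It follows that
\begin{equation}\label{model}
 |\varphi|^2=f^{n-1},\qquad
 D_0\varphi=\frac{n\ep}s\,\varphi=\pm\frac n2f\varphi,\qquad
 |x|\,|\partial_i\varphi|\leq(n+1)|\varphi| .
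\end{equation}
In particular
\begin{equation}\label{dens}
 |f\varphi|^q=f|\varphi|^2=f^n .
\end{equation}
Finally, $f^2g_{\rm eucl}$ is the metric of $\Sph^n$ in the stereographic
coordinate $x/|\ep|$, so
\begin{equation}\label{vol}
 \int_{\R^n}f^n\,dx=\omega_n,\qquad
 \int_{|x|\leq\rho}f^n\,dx=V\Big(2\arctan\frac\rho{|\ep|}\Big).
\end{equation}

\subsection{The weak inequality (\ref{weak})}

Choose an oriented chart centered at a point $p$, with $g_{ij}(0)=\delta_{ij}$, and a
closed coordinate ball $B$ centered at $p$. The Gram--Schmidt process gives an orthonormal
frame $e_i=\partial_i+O(|x|)$ on $B$. A lift of this frame to the spin structure
trivializes the spinor bundle isometrically, and in this trivialization
$D=\sum_i\gamma_i\partial_{e_i}+b$ with $b$ a smooth matrix-valued function
\cite[II.4--5]{LM}. Hence every smooth spinor field $\xi$ on $B$ satisfies
\begin{equation}\label{compare}
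 |D\xi-D_0\xi|\leq C\Big(|x|\sum_i|\partial_i\xi|+|\xi|\Big).
\end{equation}

Fix a smooth function $0\leq\eta\leq1$ supported in the interior of $B$, with
$\eta(0)=1$. Put $\psi=\eta\varphi$ and let $\ep\to0$ with a fixed sign. By
\eqref{model} and \eqref{compare},
\[
 D\psi=\pm\frac n2f\psi+R,\qquad |R|\leq C|\varphi|,
\]
where $R$ is supported in $B$ and $C$ is independent of $\ep$.

We have $f\leq1/|x|$, and $f\to0$ pointwise away from the origin. Since
$|x|^{1-n}$ is integrable on $B$, dominated convergence gives
$\int_B|\varphi|^2\,dx=\int_Bf^{n-1}\,dx\to0$. Thus $R$ and $\psi$ tend to $0$ in
$L^2(M)$, and so $\|R\|_q\to0$ and $\int_M\ip R\psi\,v_g\to0$.

For every $a>0$, the substitution $x=|\ep|y$ and dominated convergence show that
$\int_B\eta^af^n\,v_g\to\omega_n$. By \eqref{dens}, the cases $a=q$ and $a=2$ yield
\[
 \|D\psi\|_q\to\frac n2\,\omega_n^{1/q},\qquad
 \int_M\ip{D\psi}{\psi}\,v_g\to\pm\frac n2\,\omega_n .
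\]
As $\frac2q=1+\frac1n$, we get $J(\psi)\to\frac n2\omega_n^{1/n}$.
Proposition~\ref{var} now gives \eqref{weak}, for both signs and all $n\geq2$.
\qed

\subsection{The conformally flat case}

From now on $D$ is invertible and $g$ is conformally flat near a point $p$.
A conformal change affects neither $\lmin^\pm$ nor the invertibility of $D$, so we
may take $g$ flat near $p$. Let $B=\{|x|\leq\rho\}$ be a closed ball in an
oriented isometric chart centered at $p$. We trivialize the spinor bundle near $B$ using the
parallel frame $(\partial_i)$, so that $D=D_0$ there.

\subsubsection{The mass endomorphism}

The following construction is standard (compare \cite{AHM06}).

\begin{proposition}\label{green}
For each $\psi_0\in\Sigma_pM$ there is a unique distributional solution $\Gamma$
of $D\Gamma=\omega_{n-1}\psi_0\,\delta_p$. It is smooth and harmonic on
$M\setminus\{p\}$, and on $B\setminus\{p\}$ it has the form
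\[
 \Gamma=-\frac{x}{|x|^n}\cdot\psi_0+v,
\]
where $v$ is smooth on $B$, depends linearly on $\psi_0$, and satisfies $Dv=0$ on $B$.
\end{proposition}

\begin{proof}
The spinor $E=-|x|^{-n}x\cdot\psi_0$ is the Euclidean fundamental solution:
$D_0E=\omega_{n-1}\psi_0\,\delta_0$. Let $\chi$ be a smooth function supported in the chart
and equal to $1$ near $B$. Then $\nabla\chi\cdot E$ is smooth on $M$ and vanishes
near $B$. Take $v=-D^{-1}(\nabla\chi\cdot E)$ and $\Gamma=\chi E+v$. Uniqueness
follows from elliptic regularity and $\ker D=\{0\}$.
\end{proof}

\begin{definition}[\cite{AHM04,AHM06}]\label{mass}
The \emph{mass endomorphism} at $p$ is the map $\alpha\colon\Sigma_pM\to\Sigma_pM$,
$\alpha(\psi_0)=v(0)$.
\end{definition}

The proof below applies to any conformal metric that is flat near $p$. We
therefore need not know how $\alpha$ depends on this choice.

\begin{example}\label{rp}
Let $M=\R P^n$, $n\equiv3\bmod4$, with its round conformal class and either spin
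structure. Stereographic projection identifies the complement of the hyperplane
polar to $p$ with the open unit ball. For any $\rho<1$, choose a conformal metric that is
Euclidean near $\{|x|\leq\rho\}$. The lift of $\Gamma$ to $\Sph^n$ is the sum of two
Green spinors with antipodal poles \cite[Section~2]{AHM06}. In our chart these are
$-|x|^{-n}x\cdot\psi_0$ and the constant spinor $\alpha(\psi_0)$. The antipodal map
exchanges them and preserves the equator $|x|=1$, so $|\alpha(\psi_0)|=|\psi_0|$.
Since $\alpha$ is self-adjoint \cite{AHM06}, its eigenvalues belong to $\{1,-1\}$.
\end{example}

\subsection{Proof of the strict inequality}

By the reduction to a metric that is flat near $p$, it remains to prove
Theorem~\ref{cap}. Let $\nu\neq0$ be a real eigenvalue of $\alpha$, and set
\[
 \ep=\nu\rho^n .
\]
Define $f$ and $\varphi$ with this value of $\ep$ and with an eigenvector $\psi_0$ for
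$\nu$, normalized by $|\psi_0|^2=1/(2|\ep|)$. Let $\Gamma$ and $v$ be as in
Proposition~\ref{green}, and put $h=v-\nu\psi_0$. Then $Dh=0$ on $B$ and $h(0)=0$.

On $\partial B$, the choice of $\ep$ gives
\[
 \rho^n\Gamma=(\ep-x)\cdot\psi_0+\rho^nh .
\]
Let $c$ be the constant value of $\rho^nf^{n/2}$ on $\partial B$. Multiplying by
$f^{n/2}$, we find $c\,\Gamma=\varphi+ch$ on $\partial B$. The spinor field
\[
 \psi=\begin{cases}\varphi+c\,h&\text{on }B,\\[1mm]
 c\,\Gamma&\text{on }M\setminus B\end{cases}
\]
is thus continuous and piecewise smooth, hence Lipschitz. As $h$ and $\Gamma$ are
harmonic,
\begin{equation}\label{Dpsi}
 D\psi=\pm\frac n2f\varphi\quad\text{on }B,\qquad D\psi=0\quad\text{on }M\setminus B .
\end{equation}

We claim that $h$ does not contribute to $\int_M\ip{D\psi}{\psi}\,v_g$. The
components of $h$ are harmonic functions, because $D_0^2=-\sum_i\partial_i^2$. For
$0<t\leq\rho$, the mean value property and the divergence theorem give
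\[
 \int_{|x|=t}h=\omega_{n-1}t^{n-1}h(0)=0,\qquad
 \int_{|x|=t}x\cdot h=t\int_{|x|\leq t}D_0h\,dx=0 .
\]
Since $f$ is radial, integration over these spheres proves the claim:
\begin{equation}\label{cross}
 \int_B\ip{f\varphi}{h}\,dx
 =\int_Bf^{\frac n2+1}\ip{\psi_0}{\ep h+x\cdot h}\,dx=0 .
\end{equation}

By \eqref{vol}, $\int_Bf^n\,dx=V(\theta)$ with $\theta$ as in Theorem~\ref{cap}. From
\eqref{dens}, \eqref{Dpsi} and \eqref{cross} we obtain
\[
 \|D\psi\|_q=\frac n2\,V(\theta)^{1/q},\qquad
 \int_M\ip{D\psi}{\psi}\,v_g=\pm\frac n2\,V(\theta).
\]
Proposition~\ref{var} gives
\[
 \lmin^\pm(M,[g],\sigma)\leq J(\psi)=\frac n2\,V(\theta)^{1/n}
 <\frac n2\,\omega_n^{1/n}.
\]
This proves Theorem~\ref{cap} and completes the proof of Theorem~\ref{main}. \qed

\begin{remark}
Theorem~\ref{cap} is sharp. In Example~\ref{rp} we have $|\nu|=1$, and letting
$\rho\to1$ gives the bound $\frac n2(\omega_n/2)^{1/n}$ for the invariant
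corresponding to the sign of $\nu$. This is the exact value of the smaller of the two invariants
$\lmin^\pm$ of $\R P^n$ \cite[Section~1]{AHM06}.
\end{remark}

\begin{remark}
The invertibility of $D$ served only to produce $\Gamma$, and \eqref{cross} needs
only $\ip{\psi_0}{h(0)}=0$. The same proof therefore applies to any harmonic spinor
on $M\setminus\{p\}$ of the form given in Proposition~\ref{green}, provided that
$\nu:=\ip{v(0)}{\psi_0}/|\psi_0|^2$ is nonzero. This recovers the more general
criterion of \cite[Section~3]{AHM06}, with an explicit bound.
\end{remark}

\end{document}
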